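\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Riesz bases for strongly continuous groups:\\ a necessary and sufficient condition on the eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\lambda_n)$ be a sequence in a vertical strip. We prove that every generator of a strongly continuous group on a Hilbert space which has these eigenvalues and a complete set of generalized eigenvectors has a Riesz basis with parentheses if and only if, for each $\kappa>0$, the function $\sum_n e^{-\kappa|t-\im\lambda_n|}$ has a finite lower limit as $t\to+\infty$ and as $t\to-\infty$. For groups bounded by $Me^{\omega|t|}$, with $\omega>\sup_n|\re\lambda_n|$, the exact condition is the one with $\kappa=\pi/(2\omega)$. We also determine all the ways in which the parentheses may be placed. Clusters of unbounded size and unbounded multiplicities are allowed. The theorem of Xu, Yung and Zwart is exactly the case of parentheses of bounded size.
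\end{abstract}

\section{Introduction and main results}

We first fix the notation. Throughout, $A$ generates a $C_0$-group $(T(t))_{t\in\R}$ on a complex Hilbert space $H$. We write $R(z)=(zI-A)^{-1}$, and $H_0$ is the linear span of the (generalized) eigenvectors of $A$. There are $M\ge1$ and $\omega>0$ such that
\begin{equation}\label{growth}
 \|T(t)\|\le Me^{\omega|t|},\qquad t\in\R .
\end{equation}
The letter $\Lambda$ stands for an infinite sequence $(\lambda_n)$ of complex numbers in which each value occurs finitely often and for which
\[
 \beta:=\sup_n|\re\lambda_n|<\infty .
\]
We write $A\in\G(\Lambda,\omega)$ if (\ref{growth}) holds for some $M$, the space $H_0$ is dense, and the eigenvalues of $A$, listed with algebraic multiplicity, are the terms of $\Lambda$. The union of these classes over all $\omega>0$ is $\G(\Lambda)$.

A {\em partition} of $\Lambda$ is a division into finite blocks $\Lambda_k$, with equal terms in the same block. Let $P_k$ be the projection on $H_0$ which fixes the generalized eigenvectors belonging to $\Lambda_k$ and annihilates the others. We call $\{\Lambda_k\}$ a {\em Riesz partition} for $A$ if the $P_k$ extend to bounded operators and form a Riesz family, that is,
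\begin{equation}\label{riesz}
 c_1\|x\|^2\le\sum_k\|P_kx\|^2\le c_2\|x\|^2,\qquad x\in H,
\end{equation}
with $c_1,c_2>0$. If a Riesz partition exists, we say that $A$ has a {\em Riesz basis with parentheses}. Orthonormal bases of the spaces $P_kH$ then combine to a Riesz basis of $H$, and the equation $\dot x=Ax$ splits into finite-dimensional ones.

Zwart \cite{Zw} proved that if $\Lambda$ is a union of $N$ sequences with a uniform gap, then every $A\in\G(\Lambda)$ has a Riesz partition with blocks of at most $N$ terms. A closely related theorem, which starts from a semigroup, is due to Xu and Yung \cite{XY}. Sklyar and Marchenko \cite{SM1,SM2} showed that the hypothesis on $\Lambda$ cannot be dropped. Their counterexamples have imaginary eigenvalues of at most logarithmic growth. These results leave open which sequences $\Lambda$ force a Riesz basis with parentheses. We answer this question.

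Two other lines of work are close to ours. In an equivalent inner product, $A$ is a bounded perturbation of a skew-adjoint operator \cite{Ha1}. For such perturbations one has the Markus--Matsaev theorem \cite[Theorem 6.12]{Ma} and its descendants, see e.g.\ \cite{MoSh}. Their hypotheses concern the unperturbed operator and not the eigenvalues of $A$. Secondly, Vasyunin \cite{Va} characterized unconditional families of model spaces, and free ${\mathcal H}^\infty$-interpolation on clusters, by a generalized Carleson condition; see also \cite{Ni,Da}. When $\beta<\omega$, Definition \ref{adm} below is a geometric form of that condition for the strip $|\re z|<\omega$.

Zwart's method combines interpolation with the ${\mathcal H}^\infty$-calculus of $A$. It can be used with Vasyunin's theorem as well, but in general the calculus is only available on strips wider than $|\re z|<\omega$. We use neither tool. Instead we bound the resolvent by the maximum principle and sum the projections by Plancherel's theorem. This reaches the critical strip.

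The results are expressed by the function
\[
 U_\kappa(t)=\sum_n e^{-\kappa|t-\im\lambda_n|}\in(0,\infty],\qquad t\in\R,\quad\kappa>0 ,
\]
and by the condition
\begin{equation}\label{cond}
 \liminf_{t\to+\infty}U_\kappa(t)<\infty\quad\mbox{and}\quad\liminf_{t\to-\infty}U_\kappa(t)<\infty .
\end{equation}

\begin{theorem}\label{T1}
Every $A\in\G(\Lambda)$ has a Riesz basis with parentheses if and only if (\ref{cond}) holds for all $\kappa>0$.

More precisely, let $\omega>0$ and $\kappa=\pi/(2\omega)$.
\begin{enumerate}
\item If (\ref{cond}) holds, then every $A\in\G(\Lambda,\omega)$ has a Riesz basis with parentheses.
\item If (\ref{cond}) fails and $\omega>\beta$, then there is an $A\in\G(\Lambda,\omega)$, with $M=1$, such that $\sup_k\|P_k\|=\infty$ for every partition. So no partition gives even a Schauder decomposition.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R}\rm
\begin{itemize}
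\item $\Lambda$ is a finite union of sequences with a uniform gap if and only if $U_\kappa$ is bounded on $\R$. Both statements say that the bands $t\le\im z\le t+1$ contain a bounded number of terms. Condition (\ref{cond}) only asks for a bound along one sequence in each direction.
\item Let $\nu(r)$ be the number of terms with $|\im\lambda_n|\le r$. If $\liminf\nu(r)/r<\infty$ and $\log\nu(r)=o(r)$, then (\ref{cond}) holds for all $\kappa$. Indeed, the mean of $U_\kappa$ over $\pm[r/4,r/2]$ is at most
\[
 \frac{8\nu(r)}{\kappa r}+\sum_{|\im\lambda_n|>r}e^{-\kappa|\im\lambda_n|/2},
\]
and the last sum tends to zero. In particular, $\nu(r)=O(r)$ suffices, however the eigenvalues cluster.
\item In the positive results one may count each eigenvalue by the length of its longest Jordan chain, if this is finite. The eigenspaces may then have any dimension. If $H_0$ is not dense, the positive results apply to the restriction of the group to $\overline{H_0}$.
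\end{itemize}
\end{remark}

Our second theorem says where the parentheses may be placed.

\begin{definition}\label{adm}
A partition of $\Lambda$ is $\kappa$-{\em admissible} if there are $\delta,K\in(0,\infty)$ such that any two terms $\lambda,\mu$ from different blocks satisfy
\begin{itemize}
\item[(i)] $|\lambda-\mu|\ge\delta$;
\item[(ii)] $U_\kappa(t)\le K$ for some $t$ in the closed interval between $\im\lambda$ and $\im\mu$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T2}
Let $\omega>0$ and $\kappa=\pi/(2\omega)$.
\begin{enumerate}
\item A $\kappa$-admissible partition is a Riesz partition for every $A\in\G(\Lambda,\omega)$. Moreover $\sigma(A)=\{\lambda_n\}$, the $P_k$ are the spectral projections of the blocks, and $\sum_kP_kx=x$ unconditionally for all $x\in H$. The constants in (\ref{riesz}) depend only on $M,\omega,\delta,K$.
\item If $\omega>\beta$, then there is an $A\in\G(\Lambda,\omega)$, with $M=1$, such that $\sup_k\|P_k\|=\infty$ for every partition which is not $\kappa$-admissible.
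\end{enumerate}
\end{theorem}

We single out two special cases. The first identifies the exact range of Zwart's theorem. The second is the case without parentheses.

\begin{corollary}\label{C1}
Every $A\in\G(\Lambda)$ has a Riesz partition with blocks of bounded size if and only if $\Lambda$ is a finite union of sequences with a uniform gap.
\end{corollary}

\begin{corollary}\label{C2}
Let $\mu_j$ be the distinct values in $\Lambda$, with multiplicities $m_j$, and let $\omega>\beta$. The projections onto the individual generalized eigenspaces form a Riesz family for every $A\in\G(\Lambda,\omega)$ if and only if
\begin{equation}\label{mult}
 \inf_{j\ne l}|\mu_j-\mu_l|>0\quad\mbox{and}\quad
 \sup_{j\ne l}\,m_jm_l\,e^{-\pi|\mu_j-\mu_l|/(2\omega)}<\infty .
\end{equation}
\end{corollary}

\begin{example}\rm
Let $\mu_j=ij^2$ and $m_j=\lceil e^{cj}\rceil$, where $c>0$ and $j\ge1$. If $\omega\le\pi/(2c)$, then (\ref{mult}) holds, so the generalized eigenspaces of every $A\in\G(\Lambda,\omega)$ give a Riesz family. If $\omega>\pi/(2c)$, then $\kappa=\pi/(2\omega)<c$. The inequality of the arithmetic and geometric means gives
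\[
 U_\kappa(t)\ge2e^{(c-\kappa)(2j+1)/2},\qquad j^2\le t\le(j+1)^2 .
\]
So in this case some $A\in\G(\Lambda,\omega)$ has no basis with parentheses at all.
\end{example}

\section{Resolvent estimates for groups}

We shall often use the inequalities
\begin{equation}\label{harnack}
 U_\kappa(t')\le e^{\kappa|t-t'|}U_\kappa(t)
\end{equation}
and
\begin{equation}\label{HY}
 \|R(z)\|\le\frac{M}{|\re z|-\omega},\qquad|\re z|>\omega .
\end{equation}
By (\ref{harnack}), either $U_\kappa\equiv\infty$, or $U_\kappa$ is finite and continuous. In the second case $\Lambda$ has no finite accumulation point.

Every $x\in H_0$ lies in a finite-dimensional $A$-invariant subspace $Y\subset H_0$. The function $r_x(z)=(zI-A|_Y)^{-1}x$ is rational, vanishes at infinity, and equals $R(z)x$ on the resolvent set $\rho(A)$. Its poles are eigenvalues. The order of a pole is at most the length of the longest Jordan chain, and hence at most the multiplicity. The residue at $\lambda$ is the component of $x$ in the generalized eigenspace of $\lambda$.

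The first lemma is in the spirit of the Levinson--Sj\"oberg argument. We apply the maximum principle on a domain which approaches the critical strip at infinity.

\begin{lemma}\label{L1}
Let $A\in\G(\Lambda,\omega)$ and $\kappa=\pi/(2\omega)$. If $U_\kappa(\im z_0)\le K$ and $\dist(z_0,\Lambda)\ge\delta>0$, then $z_0\in\rho(A)$ and $\|R(z_0)\|\le CM$, where $C$ depends only on $\omega,K,\delta$.
\end{lemma}
{\bf Proof}: We replace $A$ by $\kappa(A-i\im z_0)$, and $\delta$ by $\kappa\delta$. Thus we may assume that $\omega=\pi/2$, $\kappa=1$ and $z_0\in\R$. By (\ref{HY}) all eigenvalues satisfy $|\re\lambda|\le\pi/2$, and we may assume that $|z_0|<7\pi/12$.

For an eigenvalue $\lambda$ with $\im\lambda\ge0$ put
\[
 b_\lambda(z)=\frac{w-a}{w+p},\qquad w=e^{iz},\quad a=e^{i\lambda},\quad p=\bar a+|a| .
\]
For $\im\lambda<0$ put $b_\lambda(z)=b_{-\lambda}(-z)$. We derive the estimates for $\im\lambda\ge0$; the other case follows by symmetry.

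We have $\re a\ge0$, $|\arg p|\le\pi/4$ and $|a|\le|p|\le2|a|$. If $|\re z|\le7\pi/12$, then the angle between $w$ and $p$ is at most $5\pi/6$, and so
\begin{equation}\label{den}
 |w+p|^2\ge\Big(1-\frac{\sqrt3}{2}\Big)(|w|^2+|p|^2)\ge\frac18(|w|^2+|a|^2).
\end{equation}
Hence $b_\lambda$ is analytic and bounded on this closed strip, and it vanishes at $\lambda$. Suppose that $|\re z|=\pi/2+d$ with $0\le d\le\pi/12$. Then $-\re w\le d|w|$. Since $w-a$ and $w+p$ have the same imaginary part,
\[
 |w-a|^2-|w+p|^2=-(2\re a+|a|)(2\re w+|a|)\le6d\,|a|\,|w| .
\]
Together with (\ref{den}) this gives $|b_\lambda(z)|^2\le1+48d\,e^{-|\im z-\im\lambda|}$. So every product $B$ of factors $b_{\lambda_n}$, over a finite set of indices $n$, satisfies
\begin{equation}\label{up}
 |B(z)|\le\exp\big(24\,d\,U_1(\im z)\big).
\end{equation}

Next we bound $|B(z_0)|$ from below. At $z_0$ we have $|w|=1$, so (\ref{den}) gives $|1-b_\lambda(z_0)|\le9|a|$, where $|a|=e^{-|\im\lambda|}$. If $|a|\le1/18$, it follows that $|b_\lambda(z_0)|\ge e^{-18|a|}$. At most $18K$ terms have $|a|>1/18$. For these, $\lambda-z_0$ lies in the compact set
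\[
 \{\zeta:\ |\re\zeta|\le13\pi/12,\ |\im\zeta|\le\log18,\ |\zeta|\ge\delta\},
\]
on which $1-e^{i\zeta}$ has no zero. Hence $|b_\lambda(z_0)|\ge|1-e^{i(\lambda-z_0)}|/3\ge c_\delta$ for some $c_\delta\in(0,1]$. Thus
\begin{equation}\label{low}
 |B(z_0)|\ge(c_\delta/e)^{18K}.
\end{equation}

Now let $x\in H_0$, and choose $B$ so that its zeros cancel the poles of $r_x$. The function $g(z)=e^{z^2}B(z)r_x(z)$ is analytic on the closure of
\[
 D=\Big\{s+it:\ |s|<\frac\pi2+\frac{\pi}{12}e^{-|t|}\Big\},
\]
and it tends to zero at infinity in this set. Let $z=s+it\in\partial D$. Since $U_1(t)\le Ke^{|t|}$, (\ref{up}) gives $|B(z)|\le e^{2\pi K}$. By (\ref{HY}), $\|r_x(z)\|\le4Me^{|t|}\|x\|$. Finally $|e^{z^2}|\le e^{4-t^2}$. The maximum principle yields
\[
 \|g(z_0)\|\le4e^{5+2\pi K}M\|x\| .
\]
Using (\ref{low}) and $e^{z_0^2}\ge1$, we obtain $\|r_x(z_0)\|\le CM\|x\|$.

The map $x\mapsto r_x(z_0)$ therefore extends to a bounded operator on $H$. Since $A$ is closed, the extension is a right inverse of $z_0I-A$. As $z_0$ is not an eigenvalue, it equals $R(z_0)$. \hfill$\Box$
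\medskip

Put $u(z)=1/\|R(z)\|$ on $\rho(A)$ and $u=0$ on $\sigma(A)$. The Neumann series shows that $|u(z)-u(z')|\le|z-z'|$. The open set $\Omega_\varepsilon=\{u<\varepsilon\}$ is the $\varepsilon$-pseudospectrum of $A$. The next lemma bounds the projection belonging to a union of its components, independently of their number and shape. Plancherel's theorem is used as in the standard proof of the Gearhart--Pr\"uss theorem \cite{EN}.

\begin{lemma}\label{L2}
Assume (\ref{growth}) and let $0<\varepsilon\le1/M$. Let $G$ be a bounded set which is open and closed in $\Omega_\varepsilon$. Let $P$ be the projection on $H_0$ which fixes the generalized eigenvectors with eigenvalue in $G$ and annihilates the others. Then $\|Px\|\le C\|x\|$ on $H_0$, where $C$ depends only on $M,\omega,\varepsilon$.
\end{lemma}
{\bf Proof}: Put $\alpha=\omega+1$. By (\ref{HY}), $\Omega_\varepsilon$ lies in the strip $|\re z|<\alpha$. Define
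\[
 \chi(z)=\min\{1,\,2-2u(z)/\varepsilon\}\quad\mbox{for }z\in G,\qquad\chi(z)=0\quad\mbox{for }z\notin G .
\]
On $\partial G$ we have $u=\varepsilon$. So $\chi$ is Lipschitz with constant $2/\varepsilon$, and it has compact support. On the open set $\{u<\varepsilon/2\}$, which contains the spectrum, $\chi$ is locally constant and equals the indicator function of $G$.

Write $z=s+it$ and $\bar\partial=\frac12(\partial_s+i\partial_t)$. Let $x\in H_0$ and $y\in H$. The Cauchy--Pompeiu formula, applied to the partial fractions of $r_x$, gives
\begin{equation}\label{CP}
 \langle Px,y\rangle=-\frac1\pi\iint_{\{u\ge\varepsilon/2\}}\bar\partial\chi(z)\,\langle R(z)x,y\rangle\,ds\,dt .
\end{equation}
Put $R_t=R(\alpha+it)$. Applying the resolvent identity twice, we find
\[
 R(z)=R_t+R_tS(z)R_t,\qquad S(z)=(\alpha-s)I+(\alpha-s)^2R(z).
\]
If $|s|\le\alpha$ and $u(z)\ge\varepsilon/2$, then $\|S(z)\|\le2\alpha+8\alpha^2/\varepsilon$. The term $R_t$ is defined for all $z$ and does not depend on $s$. Since $\partial_tR_t=-iR_t^2$, integration by parts gives
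\[
 \iint\bar\partial\chi\,\langle R_tx,y\rangle\,ds\,dt=-\frac12\iint\chi\,\langle R_t^2x,y\rangle\,ds\,dt .
\]
We insert this in (\ref{CP}) and use $|\chi|\le1$ and $|\bar\partial\chi|\le1/\varepsilon$. The result is
\[
 |\langle Px,y\rangle|\le\frac{2\alpha}{\pi}\Big(\frac12+\frac{2\alpha}{\varepsilon}+\frac{8\alpha^2}{\varepsilon^2}\Big)\int_\R\|R_tx\|\,\|R_t^*y\|\,dt .
\]
By Plancherel's theorem,
\[
 \int_\R\|R_tx\|^2dt=2\pi\int_0^\infty e^{-2\alpha\tau}\|T(\tau)x\|^2d\tau\le\pi M^2\|x\|^2 ,
\]
and the same estimate holds for $R_t^*y$. The Cauchy--Schwarz inequality finishes the proof. \hfill$\Box$

\section{Admissible partitions and exponential families}

We first relate condition (\ref{cond}) to Definition \ref{adm}.

\begin{lemma}\label{L3}
For fixed $\kappa>0$ the following are equivalent.
\begin{enumerate}
\item Condition (\ref{cond}) holds.
\item There are $K,\delta>0$ and an increasing sequence $(t_j)_{j\in{\mathbb Z}}$, unbounded in both directions, such that $U_\kappa(t_j)\le K$ and $|t_j-\im\lambda_n|\ge\delta$ for all $j,n$.
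\item $\Lambda$ has a $\kappa$-admissible partition.
\end{enumerate}
For an admissible partition with constant $K$, the set $\{U_\kappa\le K\}$ is unbounded in both directions.
\end{lemma}
{\bf Proof}: $1\Rightarrow2$. Choose $s_j$, $j\in{\mathbb Z}$, with $s_{j+1}\ge s_j+2$ and $U_\kappa(s_j)\le K_0$. At most $K:=K_0e^\kappa$ of the numbers $\im\lambda_n$ lie in $[s_j,s_j+1]$. So this interval contains a point $t_j$ at distance at least $1/(2K+2)$ from every $\im\lambda_n$. By (\ref{harnack}), $U_\kappa(t_j)\le K$.

$2\Rightarrow3$. Take as blocks the non-empty sets $\{\lambda_n: t_j<\im\lambda_n<t_{j+1}\}$. They are finite because $U_\kappa$ is finite.

$3\Rightarrow1$. There are infinitely many blocks, so (ii) shows that $U_\kappa$ is finite. If the numbers $\im\lambda_n$ are bounded above, then $U_\kappa(t)\to0$ as $t\to+\infty$. Otherwise there are terms from different blocks above any given height, and (ii) gives arbitrarily large $t$ with $U_\kappa(t)\le K$. The argument at $-\infty$ is the same. This also proves the last assertion. \hfill$\Box$
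\medskip

For the counterexamples we use families of exponentials. They are a realization of the classical model spaces of \cite{Ni} for a strip. Let
\[
 L=L^2\Big(\R,\frac{d\xi}{\cosh\pi\xi}\Big),\qquad e_z(\xi)=e^{z\xi},\quad|\re z|<\frac\pi2 .
\]
The translations $f\mapsto f(\cdot+t)$ form a $C_0$-group on $L$ with norm at most $e^{\pi|t|/2}$. Let $F$ be a finite or infinite sequence in the strip $|\re z|<\pi/2$. We denote by $E_F$ the closed span of the functions $\xi^je^{\lambda\xi}$, where $\lambda\in F$ and $0\le j<{}$the multiplicity of $\lambda$ in $F$. Put
\[
 q(z,\lambda)=\left|\frac{e^{iz}-e^{i\lambda}}{e^{iz}+\overline{e^{i\lambda}}}\right|,\qquad\Pi_F(z)=\prod_{\lambda\in F}q(z,\lambda).
\]
For $z=s+it$ and $\lambda=s'+it'$ a direct computation gives
\begin{equation}\label{q}
 q^2=\frac{\cosh(t-t')-\cos(s-s')}{\cosh(t-t')+\cos(s+s')},\qquad
 1-q^2=\frac{2\cos s\cos s'}{\cosh(t-t')+\cos(s+s')} .
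\end{equation}
Consequently, for $|s|,|s'|\le\gamma<\pi/2$,
\begin{equation}\label{q2}
 \cos^2\gamma\;e^{-|t-t'|}\le1-q(z,\lambda)^2\le C_\gamma e^{-|t-t'|}.
\end{equation}

The following formula is classical.

\begin{lemma}\label{L4}
$\dist(e_z,E_F)=\Pi_F(z)\,\|e_z\|$ for $|\re z|<\pi/2$.
\end{lemma}
{\bf Proof}: We have
\[
 \langle e_z,e_\lambda\rangle=\frac1{\cos((z+\bar\lambda)/2)}=\frac{2e^{iz/2}\,\overline{e^{i\lambda/2}}}{e^{iz}+\overline{e^{i\lambda}}} .
\]
Let $F$ be finite with distinct terms. The squared distance is a quotient of two Gram determinants, and Cauchy's formula
\[
 \det\Big(\frac1{a_j+\bar a_l}\Big)=\frac{\prod_{j<l}|a_j-a_l|^2}{\prod_{j,l}(a_j+\bar a_l)}
\]
gives the result. Repeated terms are obtained by letting points coalesce, since the divided differences of $\lambda\mapsto e_\lambda$ converge in $L$ to the functions $\xi^je^{\lambda\xi}/j!$. For infinite $F$ both sides are decreasing limits over finite subsequences. \hfill$\Box$

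\section{Proof of Theorems \ref{T1} and \ref{T2}}

We prove Theorem \ref{T2} first and deduce the other statements from it.
\medskip

\noindent{\bf Proof of Theorem \ref{T2}, part 1}: Let the partition be admissible with constants $\delta,K$. Then $U_\kappa$ is finite, so $\Lambda$ is discrete, and Lemma \ref{L1} gives $\sigma(A)=\{\lambda_n\}$.

By a {\em disc} we mean an open disc of radius $\delta/2$ centred at an eigenvalue. By a {\em band} we mean a set $\{z:\im z\in I\}$, where $I$ is a component of the open set $\{U_\kappa>Ke^{\kappa\delta/2}\}$. By Lemma \ref{L1} there is an $\varepsilon\in(0,1/M]$, depending only on $M,\omega,\delta,K$, such that the discs and bands cover $\Omega_\varepsilon$.

Distinct bands are disjoint. By (i), discs from different blocks are disjoint. Furthermore, a band cannot meet the discs around two terms $\lambda,\mu$ from different blocks. If it did, every $t$ between $\im\lambda$ and $\im\mu$ would lie within $\delta/2$ of $I$. Then (\ref{harnack}) would give $U_\kappa(t)>K$ for all these $t$, contrary to (ii).

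Let $V_k$ be the union of the discs of $\Lambda_k$ and of the bands which meet them. The sets $V_k$ and the remaining bands are open and pairwise disjoint, and they cover $\Omega_\varepsilon$. So for a finite index set $J$,
\[
 G_J=\Omega_\varepsilon\cap\bigcup_{k\in J}V_k
\]
is open and closed in $\Omega_\varepsilon$. The eigenvalues in $G_J$ are those of the blocks $\Lambda_k$, $k\in J$. The real part is bounded on $\Omega_\varepsilon$. The imaginary part is bounded on $V_k$ by the last assertion of Lemma \ref{L3}. Hence $G_J$ is bounded, and Lemma \ref{L2} gives
\begin{equation}\label{PJ}
 \Big\|\sum_{k\in J}P_k\Big\|\le C\qquad\mbox{for all finite }J .
\end{equation}

What remains is the usual argument of Wermer \cite{We}. Let $x\in H_0$, and choose $J$ such that $x=\sum_{k\in J}P_kx$. For any choice of signs, $S=\sum_{k\in J}\pm P_k$ satisfies $\|S\|\le2C$ and $S^2x=x$. The mean of $\|Sx\|^2$ over all choices equals $\sum_k\|P_kx\|^2$. This gives (\ref{riesz}) on $H_0$ with $c_1^{-1}=c_2=4C^2$, and by density on $H$. Density and (\ref{PJ}) also give the unconditional convergence of $\sum_kP_kx$ to $x$. Finally, $P_k$ agrees on $H_0$, and hence on $H$, with the spectral projection of $\Lambda_k$. \hfill$\Box$
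\medskip

\noindent{\bf Proof of Theorem \ref{T2}, part 2}: After scaling we have $\omega=\pi/2$, $\kappa=1$ and $\beta<\pi/2$. We distinguish three cases.
\smallskip

{\em Case 1: $U_1$ is finite.} By (\ref{q2}), for every subsequence $F$ of $\Lambda$ the product $\Pi_F$ converges locally uniformly in the strip $|\re z|<\pi/2$. So it is continuous, and it vanishes only on $F$.

The space $H=E_\Lambda$ is invariant under all translations. Let $A$ be the generator of the translation group on $H$, so that $Af=f'$. The functions which span $E_\Lambda$ are generalized eigenvectors. Any generalized eigenvector is a polynomial times $e^{z\xi}$, and it belongs to $L$ only if $|\re z|<\pi/2$. Suppose that the generalized eigenspace of $z$ had dimension larger than the multiplicity $m\ge0$ of $z$ in $\Lambda$. Being invariant under differentiation, it would contain $\xi^je^{z\xi}$ for $0\le j\le m$. Adding one more term $z$ to $\Lambda$ would then not change $E_\Lambda$. Lemma \ref{L4} would give $\Pi_\Lambda=q(\cdot,z)\Pi_\Lambda$, which is false. Thus $A\in\G(\Lambda,\pi/2)$ with $M=1$.

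Consider a partition with $\|P_k\|\le C$ for all $k$. We show that it is admissible. Fix $k$, and let $F=\Lambda_k$ and $F'=\Lambda\setminus\Lambda_k$. Let $x$ and $y$ be the orthogonal projections in $L$ of $e_z/\|e_z\|$ onto $E_F$ and $E_{F'}$. By Lemma \ref{L4},
\[
 1-\Pi_F(z)\le\|x\|=\|P_k(x-y)\|\le C\big(\Pi_F(z)+\Pi_{F'}(z)\big).
\]
Hence
\begin{equation}\label{corona}
 \Pi_F(z)+\Pi_{F'}(z)\ge\eta:=\frac1{1+C},\qquad|\re z|<\frac\pi2 .
\end{equation}
Let $\lambda\in F$ and $\mu\in F'$. Taking $z=\mu$ gives $q(\mu,\lambda)\ge\Pi_F(\mu)\ge\eta$. The denominator in (\ref{q}) is at least $2\cos^2\beta$, so $|\lambda-\mu|$ is bounded below in terms of $\eta$ and $\beta$. This is (i).

The function $\Pi_F-\Pi_{F'}$ is negative at $\lambda$ and positive at $\mu$. So it vanishes at a point $z$ of the segment joining them. By (\ref{corona}) and (\ref{q2}),
\[
 (\eta/2)^4\le\Pi_\Lambda(z)^2\le\exp\big(-\cos^2\beta\;U_1(\im z)\big).
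\]
This is (ii).
\smallskip

In the other two cases $U_1\equiv\infty$, and no partition is admissible. It suffices to find a subsequence $\Lambda'$ and an $A'\in\G(\Lambda',\pi/2)$, with $M=1$, for which every partition of $\Lambda'$ has $\sup_k\|P_k\|=\infty$. Indeed, we then let $A$ be the orthogonal sum of $A'$ and a normal diagonal operator carrying the remaining terms. A partition of $\Lambda$ induces a partition of $\Lambda'$, and its projections restrict to those of $A'$.
\smallskip

{\em Case 2: $U_1\equiv\infty$ and $\Lambda$ has no finite accumulation point.} Replacing $\Lambda$ by $-\Lambda$ if necessary, we may assume that the sum of $e^{-\im\lambda_n}$ over $\im\lambda_n>0$ diverges. Then so does the sum over $\im\lambda_n>2j$, whose terms are less than $e^{-2j}$. So we can successively choose disjoint finite sets of terms $F_j$, $j\ge1$, lying in $\{\im z>2j\}$, with
\[
 e^{-j}\le\sum_{\lambda\in F_j}e^{-\im\lambda}\le2e^{-j}.
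\]
Let $\Lambda'$ be their union, and let $U_1'$ be the associated function. Then $U_1'(0)<\infty$, while $U_1'(t)\ge e^{j-2}$ for $2j-2\le t\le2j$. By Lemma \ref{L3}, $\Lambda'$ has no admissible partition. So Case 1, applied to $\Lambda'$, provides $A'$.
\smallskip

{\em Case 3: $\Lambda$ has a finite accumulation point.} Let $\Lambda'=(\mu_j)_{j\ge1}$ be a convergent subsequence with distinct terms, and put $\theta=(\pi/2-\beta)/2$. Let $(\phi_j)$ be an orthonormal basis of $\ell^2$, and define the bounded operator $A'$ by
\[
 A'\phi_j=\begin{cases}\mu_j\phi_j,& j\mbox{ odd},\\ \mu_j\phi_j+\theta(\phi_{j-1}+\phi_{j+1}),& j\mbox{ even}.\end{cases}
\]
Then $|\re\langle A'x,x\rangle|\le(\beta+2\theta)\|x\|^2$, so $\|e^{tA'}\|\le e^{\pi|t|/2}$. With respect to the odd and even coordinates, $A'$ is block triangular, and the two blocks on the diagonal are diagonal operators. So its eigenvalues are exactly the $\mu_j$, and they are algebraically simple. The eigenvectors are $\phi_j$ for odd $j$, and
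\[
 \phi_j+\frac{\theta}{\mu_j-\mu_{j-1}}\phi_{j-1}+\frac{\theta}{\mu_j-\mu_{j+1}}\phi_{j+1}
\]
for even $j$. Their span contains every $\phi_j$. Suppose that $\mu_j$ lies in the $k$-th block and $\mu_{j+1}$ does not. Applying $P_k$ to the one of $\phi_j,\phi_{j+1}$ with even index, we see that
\[
 \|P_k\|\ge\frac{\theta}{|\mu_j-\mu_{j+1}|}.
\]
The blocks are finite, so this happens for infinitely many $j$. Hence $\sup_k\|P_k\|=\infty$. \hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{T1}}: Parts 1 and 2 follow from Theorem \ref{T2} and Lemma \ref{L3}. If (\ref{cond}) holds for all $\kappa$, then part 1 applies to every $A\in\G(\Lambda)$. If (\ref{cond}) fails for one $\kappa$, then it fails for all smaller ones. So part 2 applies for all large $\omega$. \hfill$\Box$
\medskip

\noindent{\bf Proof of Corollary \ref{C1}}: Let $\Lambda$ be a union of $N$ sequences with gap at least $d$. Join two terms if their distance is less than $d/N$, and take the connected components as blocks. A connected set of $N+1$ terms would have diameter less than $d$ and would contain two terms of the same sequence. So each block has at most $N$ terms. Since $U_\kappa$ is bounded, this partition is $\kappa$-admissible for all $\kappa$.

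Conversely, apply the hypothesis to the operator of Theorem \ref{T2}, part 2, for some $\omega>\beta$. We get an admissible partition with blocks of at most $N$ terms, for some $N$. If the terms with $t\le\im\lambda_n\le t+1$ lie in one block, there are at most $N$ of them. Otherwise $U_\kappa\le K$ at some point of $[t,t+1]$, and there are at most $Ke^\kappa$ of them. Now use the first item of Remark \ref{R}. \hfill$\Box$
\medskip

\noindent{\bf Proof of Corollary \ref{C2}}: By Theorem \ref{T2} we must show that (\ref{mult}) is equivalent to the $\kappa$-admissibility of the partition into single values, where $\kappa=\pi/(2\omega)$. Put $h_j=\im\mu_j$ and $a_j(t)=m_je^{-\kappa|t-h_j|}$. The real parts are bounded, so in the second condition of (\ref{mult}) we may replace $|\mu_j-\mu_l|$ by $|h_j-h_l|$. For $t$ between $h_j$ and $h_l$ we have
\[
 a_j(t)a_l(t)=m_jm_le^{-\kappa|h_j-h_l|}.
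\]
Thus admissibility implies (\ref{mult}).

Conversely, assume (\ref{mult}), and let $Q\ge1$ be a bound for these products. The gap condition gives $N:=\sup_t\sum_je^{-\kappa|t-h_j|}<\infty$. We number the values by an interval of integers so that $h_j\le h_{j+1}$. Let $t\in[h_j,h_{j+1}]$. For $l>j+1$ we have $a_l(t)\le Qe^{-\kappa|t-h_{l-1}|}$, and for $l<j$ we have $a_l(t)\le Qe^{-\kappa|t-h_{l+1}|}$. Hence
\[
 U_\kappa(t)\le a_j(t)+a_{j+1}(t)+QN .
\]
Since $a_j(h_j)\ge1$ and $a_j(h_{j+1})\le Q$, we can choose $t\in[h_j,h_{j+1}]$ with $1\le a_j(t)\le Q$. Then also $a_{j+1}(t)\le Q$. So (ii) holds with $K=Q(N+2)$. \hfill$\Box$

\section{Closing remarks}

The proof of Lemma \ref{L1} is valid in every Banach space. This gives a version of Theorem \ref{T1} for UMD spaces, such as $L^p$ with $1<p<\infty$. We use the standard fact that for such a space $X$ the Hilbert transform and its truncations are uniformly bounded on $L^2(\R;X)$, see \cite[Chapter 5]{HNVW}. The transference step below is the one used by Haase \cite{Ha2}.

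\begin{theorem}
Let $A$ satisfy the conditions which define $\G(\Lambda,\omega)$, but on a UMD space $X$. Assume (\ref{cond}) for $\kappa=\pi/(2\omega)$, and let $(t_j)$ be as in Lemma \ref{L3}. Then the spectral projections $Q_j$ of the sets $\{\lambda_n:t_{-j}<\im\lambda_n<t_j\}$ converge strongly to $I$.
\end{theorem}
{\bf Proof}: By density it suffices to bound $\|Q_j\|$. Put $\alpha=\omega+1$, $a=t_{-j}$ and $b=t_j$. Write $Q_j$ as the Cauchy integral of $R(z)$ over the boundary of the rectangle $|\re z|\le\alpha$, $a\le\im z\le b$. The horizontal sides give uniformly bounded operators by Lemma \ref{L1}. Writing the resolvents as Laplace transforms, we see that the vertical sides give
\[
 \int_\R e^{-\alpha|\tau|}k(\tau)T(\tau)\,d\tau,\qquad k(\tau)=\frac{e^{-ia\tau}-e^{-ib\tau}}{2\pi i\tau}.
\]
Since $|k(\tau)|\le1/(\pi|\tau|)$, this differs by a uniformly bounded operator from $W=\int k_0(\tau)T(\tau)\,d\tau$, where $k_0=k\,1_{[-1,1]}$. Convolution with $k_0$ is a combination of two modulated truncated Hilbert transforms. So its norm on $L^2(\R;X)$ is bounded independently of $a$ and $b$. For $x\in X$ let $f(s)=1_{[-2,2]}(s)T(-s)x$. Then $Wx=T(t)(k_0*f)(t)$ for $|t|\le1$. Hence $\|Wx\|\le C\|k_0*f\|_{L^2}\le C'\|x\|$. \hfill$\Box$
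\medskip

Hilbert spaces are UMD spaces. So, by Theorem \ref{T1}, condition (\ref{cond}) for all $\kappa$ also characterizes the sequences $\Lambda$ which force a Schauder basis with parentheses on all UMD spaces.

The characterization for $\G(\Lambda)$ has no side conditions. For a fixed rate $\omega$, however, necessity has only been proved when $\omega>\beta$. Some restriction is needed in part 2 of both theorems. If $M=1$ and all eigenvalues lie on the line $\re z=\omega$, then $A-\omega I$ is dissipative, and eigenvectors of different eigenvalues are orthogonal, whatever their spacing. We have not determined the exact condition for the class $\G(\Lambda,\beta)$, where (\ref{cond}) remains sufficient if $\beta>0$. Nor have we treated semigroups which do not extend to groups.

\end{document}
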